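\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\cu}{\mathfrak{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\im}{Im}

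\begin{document}

\title[Duality and Isomorphism Classes in Genus 3]{Duality and the Isomorphism Classes of Prym-Teichmüller Curves in Genus 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two Prym-Teichmüller curves in $\M_3$ are isomorphic as complex orbifolds if and only if their discriminants agree. In particular, for every $D\equiv 1\bmod 8$, square or not, the two components of $W_D$ are isomorphic. The isomorphism comes from the bigonal construction, which turns out to commute with the action of $\GL_2^+(\R)$. Conversely, we prove that the Veech group determines a Prym eigenform up to scaling and this duality. For non-square discriminants, any subgroup of finite index already does.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

If the stabiliser $\SL(X,\omega)\subset\SL_2(\R)$ of a flat surface, its \emph{Veech group}, is a lattice, then the orbit of $(X,\omega)$ projects to a \emph{Teichmüller curve} in $\M_g$. We always regard such a curve as the complex orbifold uniformised by the Veech group. In genus $3$, McMullen \cite{McM} associated to each discriminant $D$ a finite union $W_D$ of Teichmüller curves, the \emph{Prym-Teichmüller curves}.

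Lanneau and Nguyen \cite{LN} proved that a non-empty $W_D$ is connected for even $D$ and has two components for $D\equiv1\bmod 8$, and they listed the cusps. For non-square $D$, the Euler characteristic is due to Möller \cite{MoPrym} and the orbifold points to Torres-Teigell and Zachhuber \cite{TTZ}. Zachhuber \cite{Za} showed, again for non-square $D$, that the two components are Galois conjugate and therefore homeomorphic, as Bouw and Möller \cite{BM} had done in genus $2$.

Galois conjugate curves need not be isomorphic, and for square $D$ there is no conjugation $\sqrt D\mapsto-\sqrt D$ to use. The purpose of this paper is to determine the isomorphism classes for all discriminants.

\begin{theorem}\label{main}
A component of $W_D$ and a component of $W_{D'}$ are isomorphic as complex orbifolds if and only if $D=D'$. In particular, for every $D\equiv1\bmod 8$ with $D\geq17$, square or not, the two components of $W_D$ are isomorphic.

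If $D\neq D'$ and $D$ is not a square, then a component of $W_D$ and a component of $W_{D'}$ do not even have a common finite orbifold cover.
\end{theorem}

The isomorphism is the restriction of a symmetry of the whole Prym locus $\Prym(4)$ (see Section~\ref{cusps} for definitions).

\begin{theorem}\label{duality}
There is a holomorphic involution $(X,\omega)\mapsto(X^*,\omega^*)$ of $\Prym(4)$ that preserves the area and commutes with $\GL_2^+(\R)$. It maps eigenforms to eigenforms of the same discriminant $D$, and for odd $D$ it exchanges the two components of $W_D$.
\end{theorem}

Thus a surface and its \emph{dual} $(X^*,\omega^*)$ have the same Veech group. There are no other such coincidences.

\begin{theorem}\label{torelli}
Let $(X,\omega),(X',\omega')\in\Prym(4)$ be eigenforms of the same area. Their Veech groups are equal if and only if $(X',\omega')$ is $(X,\omega)$ or $(X^*,\omega^*)$. If the discriminant of $(X,\omega)$ is not a square, this conclusion holds as soon as the two Veech groups share a subgroup that has finite index in both.
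\end{theorem}

The restriction in the last statement is necessary, since the Veech groups of square-tiled surfaces are all commensurable with $\SL_2(\Z)$.

\begin{cor}\label{aut}
The automorphism group of a component of $W_D$ has order two, and is generated by the duality, if $D>8$ is even. Otherwise it is trivial. For non-square $D$, the commensurator of the Veech group in $\SL_2(\R)$ is its normaliser.
\end{cor}

On the level of curves, the duality is classical. It is the bigonal construction \cite{Do}, which dualises the Prym variety by work of Pantazis \cite{Pa}, see also Barth \cite{Ba}. Laga \cite{La} studied it, for arithmetic purposes, on precisely the family of quartics that occurs here. What Theorem~\ref{duality} adds is its compatibility with the flat structure and its effect on the components. A combinatorial trace of it is the symmetry between the prototypes of types $A+$ and $A-$ in \cite{LN}. Commensurability between Prym-Teichmüller curves and Teichmüller curves in genus $2$ was studied by Weiß \cite{We}.

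In Section~\ref{dualsec}, we prove Theorem~\ref{duality}, using Zachhuber's spin invariant to tell the components apart. In Section~\ref{nonsquare}, we prove Theorem~\ref{torelli} for non-square $D$ by recovering a cusp prototype from two Fourier coefficients of the modular embedding. In Section~\ref{square}, we treat square $D$ by means of cusp widths and deduce Theorem~\ref{main} and Corollary~\ref{aut}.

\section{Cusp Prototypes}\label{cusps}

\subsection*{Prym Eigenforms}
Let $\Prym(4)$ be the space of pairs $(X,\omega)$, where $X$ has genus $3$, the holomorphic form $\omega$ has a single zero $P$, and $\rho^*\omega=-\omega$ for an involution $\rho$ with $X/\rho$ of genus $1$. The involution has four fixed points, one of which is $P$. We often write $X$ for $(X,\omega)$ and $\Gamma(X)$ for its Veech group, which contains $-1$.

The periods of $\omega$ on $L=H_1(X,\Z)^-$ are local coordinates on $\Prym(4)$. The intersection form on $L$ has type $(1,2)$. As $L$ is primitive in a unimodular lattice, its dual lattice is
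\[L^\vee=\tfrac12(1-\rho)H_1(X,\Z),\]
and both inclusions $2L^\vee\subset L\subset L^\vee$ have index $4$.

We call $X$ an \emph{eigenform of discriminant $D$} if the quadratic order $\OO_D$ acts faithfully on the Prym variety by self-adjoint endomorphisms preserving $\CC\omega$, and the action does not extend to a larger order. Eigenforms have lattice Veech groups with trace field $\Q(\sqrt D)$ \cite{McM}, and they sweep out $W_D$. By \cite[Theorem 1.1 and \S2]{LN}, the discriminant is determined by $X$, and $W_D$ is non-empty exactly for $D=8,12$ and for $D\geq17$ with $D\equiv0,1,4\bmod 8$. The eigenforms then form one $\GL_2^+(\R)$ orbit if $D$ is even and two if $D$ is odd.

\subsection*{Cylinders}
The \emph{modulus} of a cylinder is its height divided by its circumference. Put $U^t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$.

\begin{lemma}\label{twist}
Let $X\in\Prym(4)$ be horizontally periodic. Then $U^t\in\Gamma(X)$ if and only if $tM\in\Z$ for the modulus $M$ of every horizontal cylinder.
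\end{lemma}

\begin{proof}
A translation automorphism rotates the five outgoing horizontal separatrices, so its order divides $5$. It commutes with $\rho$, because the stabiliser of $P$ in the automorphism group of the curve is cyclic. It therefore fixes the three other fixed points of $\rho$ and is trivial. Consequently every affine automorphism commutes with $\rho$.

An affine automorphism with derivative $U^t$ acts on the five horizontal saddle connections trivially or as a $5$-cycle. In the second case $\rho$ would preserve all five and have too many fixed points. So the automorphism is a product of Dehn twists in the cylinders. The converse is clear.
\end{proof}

By \cite[Proposition 3.2]{LN}, a periodic direction has one cylinder, two cylinders exchanged by $\rho$, or three cylinders $C_0=\rho C_0$, $C_1$ and $C_2=\rho C_1$. In the last case, we write $b,h_0,M_0$ for the circumference, height and modulus of $C_0$, and $a,h_1,M_1$ for those of $C_1$. There are three diagrams. The table lists the saddle connections on each cylinder from left to right, in the form bottom\,/\,top. The involution exchanges $s_1$ with $s_2$ and $s_3$ with $s_4$.
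\[
\begin{array}{c|c|ccc}
\text{type}&\text{range}&C_0&C_1&C_2\\\hline
A+&b<a& s_2\,/\,s_1& s_1s_3\,/\,s_5s_3& s_5s_4\,/\,s_2s_4\\
B&a<b<2a& s_2s_3\,/\,s_1s_4& s_1\,/\,s_3s_5& s_5s_4\,/\,s_2\\
A-&2a<b& s_3s_2s_5\,/\,s_1s_4s_5& s_1\,/\,s_3& s_4\,/\,s_2
\end{array}
\]
Note that $a$ and $b$ determine the diagram and the lengths of all $s_i$.

Let $\gamma_i$ be the core curve of $C_i$, oriented to the right, and let $\gamma=\gamma_1+\gamma_2$. Then $L$ has a basis $\gamma_0,\gamma,\beta_0,\beta$ whose only non-zero pairings, up to antisymmetry, are $\langle\gamma_0,\beta_0\rangle=1$ and $\langle\gamma,\beta\rangle=2$, see \cite[\S4]{LN} or \cite[\S3]{Za}. In particular, $\im\int_{\beta_0}\omega=h_0$.

\subsection*{Prototypes}
Let $D$ be non-square. Then every periodic direction has three cylinders \cite[Lemma 2.1]{Za}. By \cite[\S4]{LN}, in the notation of \cite[\S2]{Za}, the horizontally periodic eigenforms are, up to upper triangular matrices, exactly the \emph{prototypes} $[w,h,t,e,\ep]\in\Z^5$. These satisfy
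\[D=e^2+8wh,\quad w,h>0,\quad 0\leq t<\gcd(w,h),\quad\gcd(w,h,t,e)=1,\]
where $t$ is a twist, and with $\lambda=(e+\sqrt D)/2$ one of the following holds:
\begin{itemize}
\item $\ep=1$, $w>\lambda$, and $(a,h_1,b,h_0)=(w,h,\lambda,\lambda)$;
\item $\ep=-1$, $w>\lambda/2$, and $(a,h_1,b,h_0)=(\lambda/2,\lambda/2,w,h)$.
\end{itemize}
We define the \emph{triple} of the prototype to be $(w,h,e)$ if $\ep=-1$ and $(h,w,-e)$ if $\ep=1$. In both cases, a surface with triple $(w,h,e)$ has
\begin{equation}\label{triple}
r:=\frac{2a}{b}=\frac{e+\sqrt D}{2w}\qquad\text{and}\qquad\frac{M_0}{M_1}=\frac hw,
\end{equation}
and $\ep=-1$ if and only if $r<2$.

\section{Components and Duality}\label{dualsec}

In this section we prove Theorem~\ref{duality}. We start from the following normal form (cf. \cite{La}).

\begin{lemma}\label{normalform}
The elements of $\Prym(4)$ are the pairs
\[X\colon\ y^4+2p(x)y^2+q(x)=0,\qquad\omega=\frac{\dd x}{y\,(y^2+p(x))},\]
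where $\deg p\leq1$, $\deg q=3$, and both $q$ and $p^2-q$ have simple roots. The involution is $y\mapsto-y$. The coordinates are unique up to $(x,y)\mapsto(\mu^3x+\mu',\mu y)$.
\end{lemma}

\begin{proof}
Let $X\in\Prym(4)$. The invariant holomorphic form $\eta^+$, unique up to scale, has a simple zero at $P$. Since the canonical system has no base point, some anti-invariant form $\eta^-$ does not vanish at $P$. The invariant function $x=\eta^-/\omega$ and the anti-invariant function $y=\eta^+/\omega$ have poles only at $P$, of orders $4$ and $3$. These properties determine $x$ up to an affine map and $y$ up to a scalar.

The semigroup generated by $3$ and $4$ has three gaps, so $x$ and $y$ generate the coordinate ring of $X\setminus P$. The eleven monomials of pole order at most $12$ satisfy a unique linear relation. It involves $y^4$ and $x^3$, and by uniqueness it is even in $y$. The resulting affine curve is smooth exactly when $q$ and $p^2-q$ have simple roots. In that case its closure is a smooth quartic with one point at infinity, and the displayed form has no other zero. The form is thus a multiple of $\omega$, and becomes $\omega$ after rescaling $x$. The converse follows as well, since $y\mapsto-y$ has four fixed points.
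\end{proof}

We define the \emph{dual} of $X$ by $(p,q)\mapsto(p,p^2-q)$, that is,
\[X^*\colon\ v^4+2p(x)v^2+p(x)^2-q(x)=0,\qquad\omega^*=\frac{\dd x}{v\,(v^2+p(x))}.\]
This is compatible with the coordinate changes of Lemma~\ref{normalform}. As $x$ and $y$ can locally be chosen holomorphically in families, we obtain a holomorphic involution of $\Prym(4)$. Objects attached to $X^*$ will carry a star.

The first two assertions below are Pantazis's duality \cite{Pa}. We include a proof because we need to keep track of the forms.

\begin{prop}\label{Phi}
There is an isogeny of Prym varieties inducing an isomorphism $\Phi\colon L\otimes\Q\to L^*\otimes\Q$, locally constant in families, such that
\[\Phi(L^\vee)=L^*,\qquad\langle\Phi c,\Phi c'\rangle=2\langle c,c'\rangle,\qquad\int_{\Phi c}\omega^*=\sqrt2\int_c\omega.\]
In particular, $\Phi(L)=2(L^*)^\vee$.
\end{prop}

\begin{proof}
Consider the correspondence between $X$ and $X^*$ over the $x$-line given by the symmetric equation
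\[y^2+\sqrt2\,yv+v^2+p(x)=0.\]
Write a general fibre of $x$ on $X$ as $\{\pm y,\pm y'\}$, so that $y^2+y'^2=-2p$ and $(yy')^2=q$. The two solutions $v_\pm=(-y\pm y')/\sqrt2$ satisfy
\[v_\pm^2+p=\mp yy',\qquad v_+v_-=y^2+p.\]
Hence $\{\pm v_+,\pm v_-\}$ is the fibre of $x$ on $X^*$.

Let $\Phi$ be the induced map on Jacobians and on homology, and let $\Psi$ be the map induced by the transposed correspondence. They are adjoint for the intersection forms and intertwine the Prym involutions. On divisors, $\Phi((y)+(-y))$ is a fibre of $x$, and
\[\Psi\Phi(y)=2(y)+(y')+(-y')=(y)-(-y)+\text{a fibre of }x.\]
So $\Phi(1+\rho)=0$ and $\Psi\Phi=1-\rho$ on homology. The second identity shows that $\Phi$ doubles the intersection form on $L\otimes\Q$. The first gives $\Phi(L^\vee)=\Phi(H_1(X,\Z))\subset L^*$. As $L^\vee$ has type $(\frac12,1)$, its image has type $(1,2)$ and must be all of $L^*$. Passing to dual lattices gives the formula for $\Phi(L)$.

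Finally, the correspondence pulls $\omega^*$ back to
\[\frac{\dd x}{yy'}\Bigl(\frac1{v_-}-\frac1{v_+}\Bigr)=\frac{\sqrt2\,\dd x}{y\,(y^2+p)}=\sqrt2\,\omega.\]
The correspondence varies continuously with $(p,q)$, so $\Phi$ is locally constant.
\end{proof}

We will need the action of the duality on cusps. It uses only the equivariance in Theorem~\ref{duality}, so we first prove that theorem.

\begin{proof}[Proof of Theorem~\ref{duality}]
In period coordinates, the duality is precomposition with the constant real symplectic map $\sqrt2\,\Phi^{-1}$. Hence it preserves the area. The group $\GL_2^+(\R)$ acts by postcomposition, so the two commute locally, and then globally since the group is connected.

A self-adjoint endomorphism of $L\otimes\Q$ preserves $L$ if and only if it preserves $L^\vee$. Conjugating the real multiplication by $\Phi$ therefore shows that the dual of an eigenform is an eigenform of the same discriminant.

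Now let $D\equiv1\bmod8$, and let $T$ be the generator of $\OO_D$ with $T^2=T+\frac{D-1}4$ that multiplies $\omega$ by $(1+\sqrt D)/2$. Being self-adjoint, it satisfies $\langle Tc,c\rangle=0$ for all $c\in L$. It thus acts on the symplectic plane $L/2L^\vee$ over $\F_2$ by a scalar $\varsigma(X)$. This scalar is constant on each component; it is the spin invariant of \cite[\S3]{Za}. By Proposition~\ref{Phi}, $T$ acts on $L^\vee/L\cong L^*/2(L^*)^\vee$ by $\varsigma(X^*)$. The characteristic polynomial of $T$ on $L^\vee$ is
\[\Bigl(t^2-t-\frac{D-1}{4}\Bigr)^2\equiv t^2(t-1)^2\mod 2.\]
Therefore $\varsigma(X^*)\neq\varsigma(X)$, and the two components are exchanged.
\end{proof}

\begin{lemma}\label{dualcusp}
Let $X$ be a horizontally periodic eigenform of non-square discriminant. Then $X^*$ is horizontally periodic, with $M_0^*=M_1$, $M_1^*=M_0$ and $r^*=2/r$.
\end{lemma}

\begin{proof}
Choose $t>0$ with $U^t\in\Gamma(X)=\Gamma(X^*)$. This shows that $X^*$ is horizontally periodic. By Lemma~\ref{twist}, the affine automorphism of $X$ with derivative $U^t$ acts on $L$ by
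\[c\mapsto c+tM_0\langle\gamma_0,c\rangle\gamma_0+\tfrac12tM_1\langle\gamma,c\rangle\gamma,\]
and similarly for $X^*$. Since $D$ is not a square, classes in $L^*$ are determined by their periods, so $\Phi$ intertwines the two maps. With $\alpha_0=\Phi(\gamma/2)$ and $\alpha=\Phi(\gamma_0)$, we get an equality of symmetric tensors
\[M_0^*(\gamma_0^*)^2+\tfrac12M_1^*(\gamma^*)^2=M_1\alpha_0^2+\tfrac12M_0\alpha^2.\]
Both $(\gamma_0^*,\gamma^*)$ and $(\alpha_0,\alpha)$ are bases of the lattice of classes in $L^*$ with real period. A positive definite binary form has at most one orthogonal $\Z$-basis, up to order and signs. The signs agree since all four periods are positive. The order agrees since $\alpha\in2(L^*)^\vee$ and $\gamma_0^*\notin2(L^*)^\vee$. This gives the moduli, as well as $b^*=\sqrt2\,a$ and $2a^*=\sqrt2\,b$.
\end{proof}

\section{Veech Groups for Non-Square Discriminants}\label{nonsquare}

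In this section, $D$ is not a square, $K=\Q(\sqrt D)$, and $\sigma$ is the non-trivial automorphism of $K$. The idea is that a finite-index subgroup of the Veech group determines the modular embedding, whose expansion at a suitable cusp determines the prototype. For modular embeddings and their Fourier expansions in general, see \cite{MoVHS} and \cite{MZ}.

\subsection*{The Modular Embedding}
Let $X$ be an eigenform whose periods span $K+\ii K$ over $\Q$, such as a prototype. Write $\int_c\omega=R(c)+\ii I(c)$ for $c\in L$. For $\tau\in\HH$, let $X_\tau$ be the surface in the orbit of $X$ with periods $R+\tau I$. It carries a second anti-invariant holomorphic form $\eta$, on which $\OO_D$ acts through $\sigma$. After scaling, $\eta$ has periods $R^\sigma+\varphi(\tau)I^\sigma$, where $\varphi\colon\HH\to\CC\setminus\R$ is holomorphic. Affine automorphisms commute with the real multiplication, so
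\begin{equation}\label{equivariance}
\varphi(\tau\cdot g)=\varphi(\tau)\cdot g^\sigma\qquad\text{for }g\in\Gamma(X)\subset\SL_2(K),
\end{equation}
where $\tau\cdot g=(g_{12}+g_{22}\tau)/(g_{11}+g_{21}\tau)$. The following uniqueness is well known.

\begin{lemma}\label{unique}
Two holomorphic maps $\varphi,\varphi'\colon\HH\to\CC\setminus\R$ that satisfy \eqref{equivariance} for a subgroup $\Gamma_0\subset\Gamma(X)$ of finite index are equal.
\end{lemma}

\begin{proof}
Move any cusp to $\infty$ by an element of $\SL_2(K)$. Then $\varphi(\tau+t)=\varphi(\tau)+t^\sigma$ for some $t>0$. For one choice of sign, $\exp(\pm2\pi\ii\varphi/t^\sigma)$ is a bounded non-vanishing function of $\exp(2\pi\ii\tau/t)$ on the punctured disc, with winding number $\pm1$. So the sign is $+$ and the function has a simple zero at the origin. Hence $\varphi=(t^\sigma/t)\tau+O(1)$, and the same holds for $\varphi'$.

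It follows that $|\varphi-\varphi'|^2/(\im\varphi\,\im\varphi')$ is non-negative and tends to zero at all cusps. It is $\Gamma_0$-invariant and its logarithm is subharmonic, so it vanishes.
\end{proof}

Suppose that $X$ is horizontally periodic. Let $\omega_0,\omega_1,\omega_2$ be the holomorphic forms on $X_\tau$ dual to $\gamma_0,\gamma_1,\gamma_2$, and put
\[\tau_0=\int_{\beta_0}\omega_0,\qquad u=\int_{\beta_0}\omega_1=\int_{\beta_0}\omega_2.\]
The two eigenforms on $X_\tau$ are $b\,\omega_0+a(\omega_1+\omega_2)$ and $b^\sigma\omega_0+a^\sigma(\omega_1+\omega_2)$. Integrating them over $\beta_0$ gives $M_0\tau=\tau_0+ru$ and $M_0^\sigma\varphi=\tau_0+r^\sigma u$, both up to real constants. Put $\tilde r=-r^\sigma$. By \eqref{triple}, we have $\tilde r>0$, $r+\tilde r=\sqrt D/w$ and $r\tilde r=2h/w$. Subtracting, we find
\begin{equation}\label{phiu}
\tau-\frac{M_0^\sigma}{M_0}\,\varphi(\tau)=\frac{r+\tilde r}{M_0}\,u(\tau)+\text{a real constant}.
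\end{equation}

\subsection*{Stable Curves}
Keep $a$ and $b$ fixed, and let the heights $h_j$ and twists $t_j$ vary. Set
\[Q_0=\exp\bigl(2\pi\ii(t_0+\ii h_0)/b\bigr),\qquad Q_1=\exp\bigl(2\pi\ii(t_1+\ii h_1)/a\bigr).\]
The resulting curves arise from the irreducible three-nodal curve at the cusp by plumbing with parameters $Q_0,Q_1,Q_1$, in coordinates in which the stable form is a multiple of $\dd z/z$. In such a family, the normalised forms $\omega_j$ and the off-diagonal period $u$ extend holomorphically over $Q_0Q_1=0$, and $\exp(2\pi\ii\tau_0)/Q_0$ extends to a unit, see \cite[Chapter III]{Fay} and \cite{HN}. Put
\[\xi(t)=\frac{(t+1)(t+2)}{(t-1)(t-2)},\qquad\text{so that}\quad\xi(2/t)=\xi(t),\quad\xi(-t)=\xi(t)^{-1}.\]

\begin{prop}\label{expansion}
At $Q_0=Q_1=0$, we have $\exp(2\pi\ii u)=\xi(r)$ and $\partial u/\partial Q_0\neq0$.
\end{prop}

\begin{proof}
Let $Q_1=0$ and $Q_0\neq0$. The normalisation of the stable curve is $\CC/(\Z+\tau_0\Z)$, with $\omega_0=\dd z$, $P=0$ and $\rho(z)=-z$. The nodes identify $z_1$ with $z_2$ and $-z_1$ with $-z_2$. Let $Z(z)=\zeta(z)-2\zeta(\frac12)z$ be the logarithmic derivative of the odd theta function. For suitable representatives $z_1,z_2\in\CC$,
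\[2\pi\ii\,\omega_1=\bigl(Z(z-z_1)-Z(z-z_2)\bigr)\dd z,\qquad\omega_2=-\rho^*\omega_1,\qquad u=z_1-z_2.\]
Put $k=b/a=2/r$. The vanishing of $\omega$ at $0$ gives $Z(z_1)-Z(z_2)=\pi\ii k$.

In view of its divisor, $\omega$ is a multiple of $\dd z/\bigl((\wp-\wp(z_1))(\wp-\wp(z_2))\bigr)$. Its residues at $z_1$ and $z_2$ are opposite, so $\wp'(z_1)=\wp'(z_2)$. Let $2m$ be the slope of the line through the points $z_1,-z_2,-u$ of the Weierstraß cubic. The addition formulas read
\[m=Z(u)-Z(z_1)+Z(z_2)=Z(u)-\pi\ii k,\qquad m^2=\wp(z_1)+\wp(z_2)+\wp(u).\]
The midpoint of the first two points has ordinate zero, so
\[-\wp'(u)=m\bigl(2\wp(u)-\wp(z_1)-\wp(z_2)\bigr).\]
Together these give
\begin{equation}\label{lame}
m^3-3m\,\wp(u)-\wp'(u)=0.
\end{equation}

Write $Q=\exp(2\pi\ii\tau_0)$ and $\exp(2\pi\ii u)=(c+1)/(c-1)$. At $Q=0$, the latter is a cross-ratio of four distinct points, so $c$ is holomorphic in $Q$ and $c\neq\pm1$. Up to $O(Q^2)$, the standard expansions are
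\[\frac{Z(u)}{\pi\ii}=c-\frac{8cQ}{c^2-1},\quad\frac{\wp(u)}{(\pi\ii)^2}=c^2-\frac23+\frac{16Q}{c^2-1},\quad\frac{\wp'(u)}{(\pi\ii)^3}=2c-2c^3+\frac{32cQ}{c^2-1}.\]
Thus \eqref{lame} becomes
\[k(3kc-k^2-2)-\frac{24(kc-2)(k-2c)}{c^2-1}\,Q+O(Q^2)=0.\]
At $Q=0$ we obtain $c=(k^2+2)/(3k)$, that is, $\exp(2\pi\ii u)=\xi(k)=\xi(r)$. For this value of $c$, we have $(kc-2)(k-2c)=(k^2-4)^2/(9k)\neq0$, so $\dd c/\dd Q\neq0$.
\end{proof}

\begin{rem}
The left-hand side of \eqref{lame} is known from Dahmen's work on the Lamé equation of index two, see \cite{LW}. The value $\xi(r)$ can also be read off from the stable curves in \cite[\S4]{Za}.
\end{rem}

Along $X_\tau$, the parameter $Q_j$ is $\exp(2\pi\ii M_j\tau)$ times a constant of absolute value one. So if $M_0<M_1$, the lowest positive frequency in the Fourier expansion of $u(\tau)$ is exactly $M_0$. If $M_0=M_1$, all frequencies are integer multiples of $M_0$. The constant term has imaginary part $-\ell(r)/2\pi$, where $\ell=\log|\xi|$.

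\begin{lemma}\label{ell}
The function $\ell$ is positive and increasing on $(0,1)$, and $t\,\ell(t)>4$ for all $t>1$ with $t\neq2$.
\end{lemma}

\begin{proof}
For $0<t<1$, we have $\ell(t)=2\artanh t+2\artanh(t/2)$. For $t>2$, we have $\ell(t)=\ell(2/t)>6/t$. On $(1,2)$, the function $|\xi|$ decreases up to $t=\sqrt2$, where it attains its minimum $17+12\sqrt2>\exp(7/2)$. This settles $8/7\leq t<2$. For $1<t<8/7$, use $|\xi(8/7)|=55>\exp(4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torelli} for non-square $D$]
Suppose that $\Gamma_0$ has finite index in both $\Gamma(X)$ and $\Gamma(X')$. We show that $X'$ is a real multiple of $X$ or $X^*$. To do so, we may rescale or dualise either surface, and apply the same matrix to both. The trace field is generated by the trace of any hyperbolic element \cite{KS}, so $\Q(\sqrt{D'})=K$. By symmetry, assume $D'\leq D$. Each of the discriminants
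\begin{equation}\label{small}
8,\ 12,\ 17,\ 20,\ 24,\ 28,\ 33,\ 44
\end{equation}
is the smallest one in its field with $W_D\neq\emptyset$, so for these $D'=D$.

\emph{Step 1: $D=8$ and $D=12$.} Here $X'=gX$, where we may take $g$ in the commensurator of $\Gamma(X)$ in $\SL_2(\R)$. This is a lattice, since $\Gamma(X)$ is not arithmetic \cite{Ma}. It contains the group
\[\widetilde\Gamma=\{g\in\SL_2(\R): gX\in\{X,X^*\}\}.\]
By \cite[Corollary 1.4]{TTZ}, $W_8$ and $W_{12}$ are the triangle orbifolds $(3,4,\infty)$ and $(6,\infty,\infty)$. For $D=12$, Lemma~\ref{dualcusp} gives $X^*\neq X$, so $\widetilde\Gamma$ contains $\Gamma(X)$ with index two and has signature $(2,12,\infty)$.

The orbifolds $(3,4,\infty)$ and $(2,12,\infty)$ have Euler characteristic $-5/12$, while any hyperbolic orbifold with a cusp has $\chi\leq-1/6$. A non-trivial covering from either of them would have degree two, which is impossible as they have no automorphisms. So the commensurator is $\widetilde\Gamma$ in both cases, and it equals $\Gamma(X)$ for $D=8$.

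\emph{Step 2: two equations.} Now let $D\geq17$. Choose $e\in\{0,1,2\}$ such that $w=(D-e^2)/8$ is an integer. Then $w\geq2$, and by Theorem~\ref{duality} we may assume that $X$ is the prototype $[w,1,0,e,-1]$. It has
\[r=\frac4{\sqrt D-e}<2,\qquad\tilde r=\frac4{\sqrt D+e},\qquad M_1=wM_0.\]
The surface $X'$ is horizontally periodic too. Let $(w',h',e')$ be its triple. By Lemma~\ref{dualcusp}, we may assume $h'\leq w'$.

The periods of $X'$ span a two-dimensional $K$-subspace of $\R^2$. It is invariant under the $K$-span of $\Gamma_0$, which is the full matrix algebra. So after rescaling it is $K^2$, and Lemma~\ref{unique} gives $\varphi=\varphi'$. The right-hand side of \eqref{phiu} is bounded as $\im\tau\to\infty$, so the coefficient $M_0^\sigma/M_0$ is determined by $\varphi$. Hence
\begin{equation}\label{compare}
\frac{r+\tilde r}{M_0}\,u(\tau)=\frac{r'+\tilde r'}{M_0'}\,u'(\tau)+\text{a real constant}.
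\end{equation}
Comparing lowest frequencies, we get $M_0=jM_0'$ for an integer $j\geq1$, and $j=1$ unless $w'=h'$. The constant terms give the first of the equations
\begin{equation}\label{two}
(r+\tilde r)\,\ell(r)=j\,(r'+\tilde r')\,\ell(r'),\qquad(r+\tilde r)\,\ell(\tilde r)=j\,(r'+\tilde r')\,\ell(\tilde r').
\end{equation}
As $(r+\tilde r)/(r'+\tilde r')$ is rational, the first equation is a multiplicative relation between $\xi(r)^2$ and $\xi(r')^2$ in $K^\times$. Applying $\sigma$ to it gives the second.

\emph{Step 3: the triples agree.} First let $D$ be outside the list \eqref{small}, so that $D\geq32,41,52$ for $e=0,1,2$, respectively. Then $\tilde r\leq r<1$. For fixed $e$, the quantity $(r+\tilde r)\ell(r)$ decreases with $D$. For $D=32,41,52$ it is approximately $3.54$, $3.43$, $3.41$. So both left-hand sides in \eqref{two} are less than $4$, and Lemma~\ref{ell} forces $r',\tilde r'<1$. Then $2h'/w'=r'\tilde r'<1$, so $j=1$.

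If $r'+\tilde r'>r+\tilde r$, then \eqref{two} and the monotonicity of $\ell$ give $r'<r$ and $\tilde r'<\tilde r$, which is absurd. The opposite inequality fails in the same way. Hence the sums agree, and then $r'=r$. By \eqref{triple}, $(w',h',e')=h'\cdot(w,1,e)$, and $D'\leq D$ gives $h'=1$.

For the six remaining discriminants we have $D'=D$. If $D=24$, the triple of $X$ is $(3,1,0)$, and the only other candidates for $X'$ are $(1,1,\pm4)$. For these, \eqref{two} would give $|\xi(r)|=|\xi(r')|^{3j}$, whereas $|\xi(r)|<24$ and $|\xi(r')|>4$.

In the other five cases, subtracting the equations \eqref{two} gives
\[N(w,1,e)^{1/w}=N(w',h',e')^{j/w'},\]
where
\[N(w,h,e)=|\xi(r)\xi(r)^\sigma|=\left|\frac{(w+e-2h)(2w+e-h)}{(w-e-2h)(2w-e-h)}\right|.\]
Note that $N=1$ if $w=h$, and that changing the sign of $e$ inverts $N$. The triples with $w>h$ and $e\geq0$ are the following.
\[\begin{array}{c|cccccc}
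D&17&20&28&33&33&44\\\hline
(w,h,e)&(2,1,1)&(2,1,2)&(3,1,2)&(4,1,1)&(3,1,3)&(5,1,2)\\
N&2&5&7&4&8&55/7
\end{array}\]
All values of $N$ exceed $1$, and $4^{1/4}\neq8^{1/3}$. So the triples agree in every case, and $j=1$.

\emph{Step 4: conclusion.} Since $r<2$ and $h=1$, the triple determines the prototype. Thus $X'=gX$ with $g$ upper triangular. As $M_0'=M_0$, the matrix $g$ is a scalar multiple of some $U^t$. The coefficient of $\exp(2\pi\ii M_0\tau)$ in $u'$ is then $\exp(2\pi\ii M_0t)$ times the one in $u$. The latter is non-zero, so \eqref{compare} gives $tM_0\in\Z$. Then also $tM_1=wtM_0\in\Z$, and $U^tX=X$ by Lemma~\ref{twist}.
\end{proof}

\section{Veech Groups for Square Discriminants}\label{square}

For $D=d^2$, the eigenforms are the surfaces in $\Prym(4)$ whose periods form a lattice \cite[Appendix B]{LN}. We first recover this lattice from the Veech group. The problem then becomes one about finite $\SL_2(\Z)$-sets.

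\subsection*{Square-Tiled Surfaces}
Let $\Lambda$ be the lattice of all periods, that is, of the periods on $L^\vee$. Let $\Lambda^-\supset2\Lambda$ be the sublattice of periods on $L$, and let $n$ be the area of $X$ divided by the covolume of $\Lambda$. Proposition~\ref{Phi} gives
\begin{equation}\label{duallattice}
\Lambda^*=\Lambda^-/\sqrt2,\qquad(\Lambda^*)^-=\sqrt2\,\Lambda,\qquad n^*=2n/[\Lambda:\Lambda^-].
\end{equation}
By \cite[Proposition B.1]{LN}, $n=d$ if $d$ is even, while for odd $d$ we have $n=d$ on one component and $n=2d$ on the other. By Theorem~\ref{duality}, the index $[\Lambda:\Lambda^-]$ is $2$, $1$ and $4$ in these three cases. So for $n\geq5$, the set
\[\Sq_n=\{X\in\Prym(4):\ \Lambda=\Z^2,\ \operatorname{area}(X)=n,\ [\Lambda:\Lambda^-]\leq2\}\]
is a single $\SL_2(\Z)$ orbit of surfaces tiled by $n$ squares. Up to duality and $\GL_2^+(\R)$, it contains every eigenform of discriminant $n^2$.

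A \emph{cusp} of $\Sq_n$ is an orbit of $U=U^1$, and its \emph{width} is its cardinality. The width of a rational direction on $X$ is the width of the cusp obtained by making that direction horizontal. It depends only on the direction and on $\Gamma(X)$.

By Lemma~\ref{twist}, a direction with one cylinder has width $n$, and a direction with two cylinders has width $n/2$, because the heights must be $1$. For three cylinders, the width is
\begin{equation}\label{width}
\lcm\Bigl(\frac a{\gcd(a,h_1)},\frac b{\gcd(b,h_0)}\Bigr),\qquad\text{where }2ah_1+bh_0=n.
\end{equation}
If this number divides $n$, then both of its arguments divide $bh_0<n$. Hence \emph{the width is $n$ exactly for one-cylinder directions}.

A \emph{column} is a cycle of squares under moving upwards. The columns of a given length form one vertical cylinder or two of equal height. So we have:
\begin{itemize}
\item[$(\star)$] if the number of columns of length $l$ is a power of $2$, then the odd part of $l$ divides the vertical width.
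\end{itemize}

Let $0<a<n/2$ be coprime to $n$, and put $b=n-2a$ and $\delta=b-2a=n-4a$. Since $n\geq5$, we have $b\neq a,2a$. The surfaces with circumferences $a,b$, heights $1$ and twists $(t_0,t_1)\in\Z/b\times\Z/a$ lie in $\Sq_n$, as $\im\int_{\beta_0}\omega=1$. They form a single cusp $\cu_a$, of width $ab=(n^2-\delta^2)/8$.

\begin{lemma}\label{rotation}
If $b>a$, then $\cu_a$ contains surfaces $Y_t$, $t\in\Z/b$, differing only in the twist of $C_0$, for which the vertical first return map on the $b$ squares of $C_0$ is the rotation by $t$. Every column meets $C_0$. The return time is $2-\sgn\delta$ on $|\delta|$ consecutive squares and $2$ on the others.
\end{lemma}

\begin{proof}
Twist $C_1$ so that the left endpoints of $s_1$ and $s_3$ are vertically aligned. By symmetry, the right endpoints of $s_4$ and $s_2$ are aligned in $C_2$. In type $A-$, the flow takes the top $s_1s_4s_5$ of $C_0$ to its bottom $s_3s_2s_5$. In type $B$, it takes the left part of $s_1$ to $s_3$, the right part through $s_5$ to the left part of $s_2$, and $s_4$ to the right part of $s_2$. In both cases the cyclic order is preserved, and the exceptional trajectories are those crossing $s_5$, which has length $|\delta|$.
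\end{proof}

In type $A-$, the surface $Y_0$ has two vertical cylinders of circumference $2$ and height $a$, and one of circumference $1$. So its vertical width is $2$ when $a$ is odd.

The next argument uses parabolic elements modulo primes, as in the study of non-congruence Veech groups \cite{HL}.

\begin{prop}\label{lattices}
For $X\in\Sq_n$, every $\Gamma(X)$-invariant lattice in $\R^2$ is a real multiple of $\Lambda$ or of $\Lambda^-$.
\end{prop}

\begin{proof}
We may take $X=Y_0\in\cu_1$. The direction $(t,1)$ on $X$ then corresponds to the vertical direction on $Y_t$. So the directions $(1,0)$, $(0,1)$, $(1,1)$ have widths $n-2$, $2$, $n$.

Since $\Gamma(X)$ spans the rational matrix algebra, an invariant lattice can be scaled to a sublattice $\Lambda'\subset\Z^2$ with cyclic quotient. A prime $p$ dividing its index gives an invariant line in $\F_p^2$. If a primitive vector has width prime to $p$, the corresponding transvection forces it to span this line. The three vectors above span distinct lines, so $p$ divides at least two of $n-2,2,n$. Thus $p=2$ and $n$ is even. This proves the claim for odd $n$.

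For even $n$, there is a cusp of odd width. If $n\equiv2\bmod4$, take the vertical direction on $Y_2$, which has two columns of length $n/2$. If $4\mid n$, take $(a,h_1,b,h_0)=(n/2-1,1,1,2)$ with integer twists. So $\Lambda^-$ is the only invariant sublattice of index $2$ in $\Lambda$. Applying this to $X^*$, we see from \eqref{duallattice} that $2\Lambda$ is the only invariant sublattice of index $2$ in $\Lambda^-$. If $4$ divided $[\Lambda:\Lambda']$, then $\Lambda'+4\Lambda\subset\Lambda'+2\Lambda=\Lambda^-$ would be a second one.
\end{proof}

\subsection*{Wide Cusps}
Call a cusp of $\Sq_n$ \emph{wide} if its width exceeds $n^2/16$ and does not divide $n$. In \eqref{width} we have $abh_0h_1\leq n^2/8$, so a wide cusp has $h_0=h_1=\gcd(a,b)=1$. Conversely, the width of $\cu_a$ never divides $n$. Hence the wide cusps are exactly the $\cu_a$ with $|\delta|<n/\sqrt2$. Two distinct ones have the same width only if their values of $a$ add up to $n/2$, which requires $4\mid n$.

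Put
\[\delta_0=1,\ 2,\ 4,\ 8\quad\text{for}\quad n\text{ odd},\ \ n\equiv2\bmod4,\ \ n\equiv0\bmod8,\ \ n\equiv4\bmod8,\]
respectively. Taking $a=(n\mp\delta_0)/4$, we find exactly one wide cusp with $|\delta|=\delta_0$ if $4\nmid n$, and exactly two if $4\mid n$.

\begin{lemma}\label{samen}
If $\Sq_n$ and $\Sq_{n'}$ are isomorphic $\SL_2(\Z)$-sets and $n\equiv n'\bmod2$, then $n=n'$.
\end{lemma}

\begin{proof}
Suppose $n'\leq n-2$. All widths in $\Sq_{n'}$ are at most $\max(n',n'^2/8)$, while $\Sq_n$ has the widths $n$ and $(n^2-\delta_0^2)/8$. Since $\delta_0^2<4n-4$ for $n\neq12$, this leaves only $(n,n')=(12,10)$.

The set $\Sq_{10}$ has exactly one cusp of width $12$, namely the wide cusp $\cu_3$. On a one-cylinder surface, $\rho$ preserves one saddle connection and exchanges the other four in pairs, and the three lengths can be chosen freely. The choices $(8,1,1)$ and $(6,1,2)$ give two different cusps of width $12$ in $\Sq_{12}$.
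\end{proof}

Let $G$ be the group of $\SL_2(\Z)$-equivariant bijections of $\Sq_n$. It acts freely and preserves the widths of all directions. If $\psi\in G$ has prime order $p$ and preserves a cusp, then it acts on that cusp as a power of $U$, and $p$ divides the width.

\begin{lemma}\label{notwist}
Let $\cu_a$ satisfy $|\delta|=\delta_0$ and $b>a$, and let $p$ be a prime dividing $b$. Then no element of $G$ of order $p$ preserves $\cu_a$.
\end{lemma}

\begin{proof}
Put $m=b/p$. A power of such an element would map $Y_t$ to $Y_{t+m}$ for all $t$, so these surfaces would have the same vertical width.

If $p\nmid m$, choose $t\equiv0\bmod p$ with $t\equiv1\bmod m$. Then $Y_{t+m}$ has a single column, whereas $Y_t$ has $p$ columns. Only the former has vertical width $n$.

If $p\mid m$, consider the $m$ columns of $Y_m$. If $m\geq\delta_0$, exactly $\delta_0$ of them have length $2p-\sgn\delta$. If $m<\delta_0$, then $4\mid n$ and $b\equiv2\bmod4$, so $p$ is odd and $2p\mid m$. This leaves $m=6$ and $\delta_0=8$, where exactly four columns have that length. In either case, $(\star)$ shows that $2p-\sgn\delta$ divides the vertical width of $Y_m$. But the vertical width of $Y_0$ divides $2(2-\sgn\delta)$, whose odd part is smaller.
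\end{proof}

\begin{prop}\label{rigid}
The group $G$ is trivial.
\end{prop}

\begin{proof}
\emph{Case 1: $4\nmid n$.} Let $\psi\in G$ have prime order $p$. It preserves each wide cusp, so $p$ divides all their widths.

The condition $|\delta|<n/\sqrt2$ confines each of $a$ and $b$ to an interval whose endpoints have ratio $3+2\sqrt2>4$. For odd $n$, there are therefore wide cusps with $a=2^i$ and $a=2^{i+1}$ for some $i\geq0$. For even $n\geq10$, there are wide cusps with $b=2^i$ and $b=2^{i+1}$ for some $i\geq2$. In both cases, the two widths have no common odd prime factor. For $n=6$, there is a wide cusp of width $4$. Hence $p=2$.

If $n$ is even, this contradicts Lemma~\ref{notwist}, since the cusp with $|\delta|=2$ has $b>a$ and $b$ even. If $n$ is odd, it suffices to find a $\psi$-invariant cusp of odd width. For $n\neq15$, the following odd values of $a$ are coprime to $n$ and give wide cusps:
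\begin{itemize}
\item $a=1$, if $n\leq13$;
\item the integer among $(n\pm2)/3$, if $n\geq17$ and $3\nmid n$;
\item $a=n/3-2$, if $n\geq21$ and $n\equiv0,3\bmod9$;
\item $a=n/3+2$, if $n\geq33$ and $n\equiv6\bmod9$.
\end{itemize}
For $n=15$, formula \eqref{width} shows that $\cu_1$ is the only cusp of width $13$.

\emph{Case 2: $4\mid n$.} The group $G$ permutes the two cusps $\cu^\pm$ with $\delta=\pm\delta_0$. Let $(a,b)$ be the circumferences for $\cu^+$, which has type $A-$. Then $a$ and $b/2$ are odd, and the circumferences for $\cu^-$ are $(b/2,2a)$. The cusp $\cu^-$ has type $B$, except for $n=8,12,20$, where $(a,b)=(1,6),(1,10),(3,14)$ and $\cu^-$ has type $A+$.

Suppose that an element of prime order $p$ preserves both cusps. Then $p\mid ab$, and Lemma~\ref{notwist} applies to one of them, unless $n=20$ and $p=3$. In that case, a power of the element changes the twist of $C_1$ and $C_2$ in $Y_0\in\cu^+$ by one. This produces exactly two columns of length $6$, which by $(\star)$ is incompatible with the vertical width $2$ of $Y_0$. So if $G$ is non-trivial, it has order two and its generator $\psi$ exchanges $\cu^+$ and $\cu^-$.

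The reflection $J=\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$ acts on $\Sq_n$ and normalises $G$, so it commutes with $\psi$. Since $JUJ=U^{-1}$, a cusp contains at most two $J$-invariant surfaces. In $\cu^+$, these are $Y_0$ and $Y_{b/2}$. We compare them with those in $\cu^-$.

Let $\cu^-$ have type $B$, so that $s_1,\dots,s_4$ have odd length and $s_5$ has length $\delta_0$. Align the midpoints of $s_1$ and $s_3$ in $C_1$, and hence those of $s_4$ and $s_2$ in $C_2$. In $C_0$, align the midpoint of $s_2$ with that of either $s_1$ or $s_4$. These choices have integer twists and give the two $J$-invariant surfaces. In the first, the $\delta_0$ columns crossing $s_5$ have length $3$ and all others have length $4$. In the second, the $\delta_0/2$ columns crossing $s_5$ have length $6$ and all others have length $2$. By $(\star)$, both vertical widths are divisible by $3$, so neither surface is $\psi(Y_0)$.

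Let $\cu^-$ have type $A+$. Placing $s_3$ above $s_3$ in $C_1$ and $s_1$ above $s_2$ in $C_0$ gives a $J$-invariant surface whose columns have lengths $1$ and $3$. Its vertical width is odd. However, $Y_0$ has vertical width $2$. The surface $Y_{b/2}$ has even vertical width too, because its number $b/2-2a$ of columns of length $2$ is odd. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torelli} for square $D$]
Let $\Gamma(X)=\Gamma(X')$. The trace field is $\Q$, so $D=n^2$ and $D'=n'^2$. By Proposition~\ref{lattices}, the number of invariant lattices up to scaling is one for odd $n$ and two for even $n$. Hence $n\equiv n'\bmod2$.

After dualising $X$ if necessary and applying a common matrix, we have $X\in\Sq_n$. By Proposition~\ref{lattices} and \eqref{duallattice}, we may dualise and rescale $X'$ so that $X'\in\Sq_{n'}$. Then $gX\mapsto gX'$ is an isomorphism of $\SL_2(\Z)$-sets. Lemma~\ref{samen} gives $n=n'$, and Proposition~\ref{rigid} gives $X'=X$. The converse, for any $D$, follows from Theorem~\ref{duality}.
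\end{proof}

\begin{proof}[Proof of Corollary~\ref{aut}]
By Theorem~\ref{torelli}, the normaliser of $\Gamma(X)$ in $\SL_2(\R)$ is $\widetilde\Gamma=\{g:gX\in\{X,X^*\}\}$, and so is the commensurator if $D$ is not a square. The automorphism group is $\widetilde\Gamma/\Gamma(X)$. It is trivial for odd $D$, because $X^*$ lies in the other orbit, and for $D=8$ by Step~1 in Section~\ref{nonsquare}.

For even $D>8$, the dual lies in the orbit of $X$, and it remains to see that $X^*\neq X$. If $D$ is a square, then $\Lambda^*\neq\Lambda$ by \eqref{duallattice}. Otherwise, a prototype with $h=1$ has $r\neq\sqrt2$, and Lemma~\ref{dualcusp} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{duality}, the two components of $W_D$ for odd $D$ are uniformised by the same group, so they are isomorphic. Conversely, suppose that the curves generated by $X$ and $X'$ are isomorphic. Then $\Gamma(X')=g\Gamma(X)g^{-1}=\Gamma(gX)$ for some $g\in\SL_2(\R)$. If they merely have a common finite cover, then $\Gamma(X')$ and some $\Gamma(gX)$ share a subgroup of finite index. In the first case, and for non-square $D$ also in the second, Theorem~\ref{torelli} shows that $X'$ is a multiple of $gX$ or of its dual. Hence $D'=D$.
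\end{proof}

\end{document}
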